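\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Strict singularity and uniform compactness]{Strictly singular multiplication operators and uniform compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear space of operators whose unit ball has a common modulus of compactness is shown to be normed by finitely many rows and columns. Consequently, on every Banach space, strict singularity passes from $A^{**}$ and $B^*$ to $L_AR_B\colon T\mapsto ATB$ when the products $ATB$ are compact uniformly in~$T$. The same is true of finite strict singularity, and for that property the condition is also necessary on superreflexive lattices. Uniformity cannot be omitted, even on a superreflexive space where all products of two strictly singular operators are compact. We also determine the strictly singular and the strictly cosingular multiplications on a class of Lorentz and Orlicz spaces containing~$L_p$.
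\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\mathcal L(X)$ be the algebra of bounded operators on a Banach space~$X$. Two elements $A,B\in\mathcal L(X)$ determine the multiplication operator $L_AR_B(T)=ATB$ on $\mathcal L(X)$, and a basic problem is to read off its properties from those of the coefficients. For non-zero $A$ and $B$, K.~Vala~\cite{V} proved that $L_AR_B$ is compact precisely when $A$ and $B$ are. If $X$ is reflexive and has the approximation property, $L_AR_B$ is weakly compact precisely when $ATB$ is compact for every~$T$ \cite[Corollary~2.4]{ST}. This condition was made explicit for $X=L_p$ in~\cite{JS}. We refer to~\cite{ST:survey} for an account of the subject.

Our purpose is to obtain a theorem of similar generality for strictly singular operators, that is, operators which are not bounded below on any infinite-dimensional subspace. If $L_AR_B\neq0$ is strictly singular, then $A$ and $B^*$ must be. M.~Lindstr\"om, E.~Saksman and H.-O.~Tylli~\cite{LST} established the converse for $L_p$, $\ell_p\oplus\ell_q$, $C(K)$ and $\mathcal L^1$-spaces, and disproved it for $\ell_p\oplus\ell_q\oplus\ell_r$. Let us say that $X$ has \emph{Milman's property} if $AB$ is compact whenever $A$ and $B^*$ are strictly singular (see~\cite{M} for $X=L_p$). M.~Mathieu and P.~Tradacete \cite[Section~3]{MT} observed that compactness of such products separates the positive cases from the negative ones. They suggested that the positive results might extend to the Lorentz and Orlicz spaces studied in~\cite{FHST}.

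For arbitrary $X$, the sufficient conditions known to us ask that one coefficient be compact~\cite{LS}, or that both be limits of operators which factor through a map $\ell_p\to\ell_q$ with $p<q$ \cite[Theorem~5.7]{MT}. The second condition does not reach all strictly singular operators even on~$L_p$: G.~Cai, J.~Huang and Y.~Zhou~\cite{CHZ} have recently found, for $p<2$, one which is not a limit of operators factoring through spaces of type greater than~$p$.

Our approach uses no factorization and no structure of the space. We call a set of operators \emph{uniformly compact} if, for each $\e>0$, the images of the unit ball under its members have $\e$-nets of bounded cardinality. The main result is that a linear space of operators between arbitrary Banach spaces, whose unit ball is uniformly compact, is normed by finitely many evaluations $S\mapsto S^{**}x^{**}$ and $S\mapsto S^*y^*$ (Theorem~\ref{t:structure}). It follows that, if $\{ATB:\|T\|\leq1\}$ is uniformly compact and $A^{**}$ and $B^*$ are strictly singular, then $L_AR_B$ is strictly singular (Theorem~\ref{t:SS}).

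The same hypothesis settles the local version of the problem. By means of an inequality for Gaussian random operators, we show that $L_AR_B$ is then finitely strictly singular if and only if $A$ and $B^*$ are (Theorem~\ref{t:FSS}). In particular, this equivalence holds on every Banach space with an ultrapower having Milman's property. On superreflexive Banach lattices uniform compactness is also necessary, so there we have a complete description of the finitely strictly singular multiplications (Theorem~\ref{t:lattice}).

For strict singularity itself, uniform compactness is not necessary, and a separate argument is needed for the spaces proposed in~\cite{MT}. We characterize both the strictly singular and the strictly cosingular multiplications on reflexive Lorentz spaces with non-trivial Boyd indices, and on reflexive Orlicz spaces with regularly varying Orlicz function (Theorem~\ref{t:ri}). This includes a short proof of the main theorem of~\cite{LST}, as asked for in \cite[Section~6]{MT}, together with its cosingular counterpart.

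In the last section we show that Milman's property alone does not account for these results. There is a superreflexive space with an unconditional basis and Milman's property on which a weakly compact multiplication, with $A,B,A^*,B^*$ all strictly singular, is an isomorphism on a copy of~$\ell_2$ (Theorem~\ref{t:example}). Thus the word ``uniformly'' cannot be removed from Theorem~\ref{t:SS}.

\section{Preliminaries}

\noindent
All spaces are real. We write $B_X$ for the closed unit ball of $X$ and $\mathcal K(X,Y)$ for the compact operators. An operator $V\colon X\to Y$ is \emph{finitely strictly singular} if for each $\e>0$ there is $n$ such that every $n$-dimensional subspace of $X$ contains a unit vector $x$ with $\|Vx\|\leq\e$. It is \emph{strictly cosingular} if there is no quotient map $\pi$ from $Y$ onto an infinite-dimensional space with $\pi V$ surjective. These two classes are operator ideals, as is that of strictly singular operators. Between reflexive spaces, $V$ is strictly cosingular if and only if $V^*$ is strictly singular~\cite{Pel}.

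For $A\in\mathcal L(X_1,X_2)$ and $B\in\mathcal L(X_3,X_4)$, the operator $L_AR_B$ acts from $\mathcal L(X_4,X_1)$ to $\mathcal L(X_3,X_2)$. If $A,B\neq0$, then $A$ and $B^*$ factor through $L_AR_B$ \cite[Section~2]{MT}. Hence they belong to every operator ideal containing $L_AR_B$. This gives the necessity of the conditions on $A$ and $B^*$ in all statements below.

\begin{definition}
A bounded set $\Sigma\subseteq\mathcal L(X,Y)$ is \emph{uniformly compact} if for every $\e>0$ there is $m(\e)\in\mathbb N$ such that, for each $S\in\Sigma$, the set $S(B_X)$ can be covered by $m(\e)$ sets of diameter at most~$\e$. The covering may depend on~$S$. A pair $(A,B)$ is \emph{uniformly compact} if $\{ATB:\|T\|\leq1\}$ is.
\end{definition}

Ultrapowers of spaces and operators are taken along a fixed free ultrafilter on $\mathbb N$ and are denoted by $\widetilde X$ and $\widetilde A$; see~\cite{He}.

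\begin{lemma}\label{l:uc}
For a bounded set $\Sigma\subseteq\mathcal L(X,Y)$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\Sigma$ is uniformly compact.
\item For each $\e>0$, the $\e$-separated subsets of the sets $S(B_X)$, $S\in\Sigma$, have bounded cardinality.
\item The ultraproduct of every sequence in $\Sigma$ is compact.
\end{enumerate}
In this case $\{S^*:S\in\Sigma\}$ is uniformly compact too.
\end{lemma}
\begin{proof}
The equivalence of (a) and (b) is clear. Nets of bounded size pass to ultraproducts, so (a) implies~(c). If $S_n(B_X)$ contains $n$ points which are $\e$-separated, the ultraproduct of $(S_n)$ maps the unit ball onto a set containing an infinite $\e$-separated sequence. So (c) implies~(b).

If $Sx_1,\dots,Sx_m$ is an $\e$-net in $S(B_X)$, then $\|S^*y^*\|\leq\max_j|\langle Sx_j,y^*\rangle|+\e\|y^*\|$. Sort the elements of $B_{Y^*}$ by the values $\langle Sx_j,y^*\rangle$, taken up to~$\e$. This gives a bounded number of sets whose images under $S^*$ have diameter at most~$3\e$.
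\end{proof}

We shall use some standard facts about sequences (see~\cite{AK,KP}). A sequence $(x_n)$ has an \emph{upper $\ell_s$-estimate} if $e_n\mapsto x_n$ extends to a bounded operator on~$\ell_s$. Every weakly null sequence in $L_s(\nu)$, $2\leq s<\infty$, has a subsequence with an upper $\ell_2$-estimate. Every semi-normalised weakly null sequence in $\ell_s$, $1<s<\infty$, has a subsequence which is equivalent to the unit vector basis and has complemented span. Thus, if a non-compact operator on $\ell_s$ factors through $A$, so does the identity of $\ell_s$, and neither $A$ nor $A^*$ is strictly singular. This is the case when
\begin{equation}\label{eq:pair}
\begin{gathered}
(x_n)\text{ has an upper $\ell_s$-estimate},\quad (x_n^*)\text{ has an upper $\ell_{s'}$-estimate},\\
\text{and}\quad\inf_n|\langle Ax_n,x_n^*\rangle|>0,
\end{gathered}
\end{equation}
where $\frac1s+\frac1{s'}=1$. Finally, $(x_n)$ is \emph{weakly summable} if the finite sums $\sum\pm x_n$ are uniformly bounded. An operator $V$ with $\inf_n\|Vx_n\|>0$ for such a sequence is an isomorphism on a copy of~$c_0$.

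The next lemma is a self-dual form of the usual argument for Milman's theorem.

\begin{lemma}\label{l:milman}
Let $1<r<s<\infty$, and let $X$ be a finite direct sum of reflexive spaces $E$, each satisfying one of the following:
\begin{enumerate}[\rm(i)]
\item Every semi-normalised weakly null sequence in $E$ has a subsequence spanning a complemented copy of $\ell_r$ or~$\ell_s$.
\item The same holds in $E^*$, with $r'$ and $s'$ in place of $r$ and~$s$.
\end{enumerate}
If each of $A,B\in\mathcal L(X)$ is strictly singular or has a strictly singular adjoint, then $AB$ is compact.
\end{lemma}
\begin{proof}
Let $W$ be an operator into $X$ and $V$ an operator defined on $X$, with $VW$ non-compact. We claim that $VQW$ is non-compact for some $Q\in\mathcal L(X)$ which factors through $\ell_r$ or~$\ell_s$. It suffices to consider a single summand and, by Schauder's theorem, one of type~(i). Taking differences, we find a bounded sequence $(y_n)$ with $(Wy_n)$ weakly null and $\inf_n\|VWy_n\|>0$. A projection provided by (i) is then a suitable~$Q$.

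If $AB$ is not compact, three applications of the claim give a non-compact product $Q_3AQ_2BQ_1$, where $Q_i$ factors through $\ell_{s_i}$ and $s_i\in\{r,s\}$. Pitt's theorem forces $s_1\leq s_2\leq s_3$. So $s_1=s_2$ or $s_2=s_3$, and a non-compact operator on $\ell_{s_2}$ factors through $B$ or through~$A$.
\end{proof}

\section{Strict singularity and uniform compactness}

\noindent
J.~Holub~\cite{Holub} proved that a subspace of $\mathcal K(\ell_2)$ which does not contain $c_0$ is Hilbertian. The reason is that such a subspace is normed by finitely many rows and columns; see \cite[Lemma~5.2]{MT} for a version in $\mathcal K(\ell_p,\ell_q)$. In linear algebra, a space of matrices of bounded rank can be carried by boundedly many rows and columns~\cite{Fl}. The following is a statement of this kind for all Banach spaces.

\begin{theorem}\label{t:structure}
Let $X,Y$ be Banach spaces and let $M\subseteq\mathcal K(X,Y)$ be a linear subspace whose unit ball is uniformly compact. Then there are $x_1^{**},\dots,x_k^{**}\in X^{**}$ and $y_1^*,\dots,y_k^*\in Y^*$ such that
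$$
\|S\|\leq\sum_{i=1}^k\bigl(\|S^{**}x_i^{**}\|+\|S^*y_i^*\|\bigr)\qquad(S\in M).
$$
\end{theorem}

No projections are available on $X$ or $Y$, and the next lemma supplies a non-linear substitute. Its proof is modelled on the classical argument that spreading models~\cite{BS} of weakly null sequences are unconditional.

\begin{lemma}\label{l:suppression}
Let $\Sigma\subseteq\mathcal K(X,Y)$ be uniformly compact. Let $\mathcal U$ be an ultrafilter on $\Sigma$ along which $\|S^{**}x^{**}\|\to0$ and $\|S^*y^*\|\to0$ for all $x^{**}\in X^{**}$ and $y^*\in Y^*$. Given $N\in\mathbb N$ and $\eta>0$, there are $S_1,\dots,S_N\in\Sigma$ with the following property. For all $x\in B_X$, $y^*\in B_{Y^*}$ and $F\subseteq\{1,\dots,N\}$ there exist $x_F\in B_X$ and $y_F^*\in B_{Y^*}$ such that
$$
\|S_ix_F-\chi_F(i)S_ix\|\leq\eta,\qquad\|S_i^*y_F^*-\chi_F(i)S_i^*y^*\|\leq\eta\qquad(1\leq i\leq N).
$$
\end{lemma}
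\begin{proof}
By Lemma~\ref{l:uc} there is $m$ such that each $S\in\Sigma$ admits labellings
$$
c_S\colon B_X\to\{0,\dots,m\},\qquad d_S\colon B_{Y^*}\to\{0,\dots,m\}
$$
as follows. We have $c_S(x)=0$ if and only if $\|Sx\|<\eta/2$, and $c_S(x)=c_S(x')$ implies $\|Sx-Sx'\|\leq\eta$. The labelling $d_S$ is related to $S^*$ in the same way. For $S_1,\dots,S_N\in\Sigma$, let $\tau_N(S_1,\dots,S_N)$ be the pair of sets of words
$$
\bigl\{(c_{S_i}(x))_{i\leq N}:x\in B_X\bigr\},\qquad\bigl\{(d_{S_i}(y^*))_{i\leq N}:y^*\in B_{Y^*}\bigr\}.
$$
The map $\tau_N$ takes finitely many values. We may therefore define, for $i=N,\dots,1$,
$$
\tau_{i-1}(S_1,\dots,S_{i-1})=\lim_{S,\,\mathcal U}\tau_i(S_1,\dots,S_{i-1},S).
$$

We construct finite sets $J_1,\dots,J_N\subseteq\Sigma$ such that
\begin{enumerate}[\rm(i)]
\item $\tau_i$ has the constant value $\tau_0$ on $J_1\times\dots\times J_i$;
\item for all $x\in B_X$ and $y^*\in B_{Y^*}$ there is $S\in J_i$ with $c_S(x)=d_S(y^*)=0$.
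\end{enumerate}
Suppose $J_1,\dots,J_{i-1}$ have been chosen. As they are finite, the set $\Sigma_i$ of all $S$ such that $\tau_i(\,\cdot\,,S)=\tau_0$ on $J_1\times\dots\times J_{i-1}$ belongs to~$\mathcal U$. For $S\in\Sigma_i$ put
$$
O_S=\bigl\{(x^{**},y^*)\in B_{X^{**}}\times B_{Y^*}:\|S^{**}x^{**}\|<\eta/2,\ \|S^*y^*\|<\eta/2\bigr\}.
$$
Since $S$ is compact, $O_S$ is relatively open for the product of the weak$^*$ topologies. These sets cover $B_{X^{**}}\times B_{Y^*}$ because $\Sigma_i\in\mathcal U$. A finite subcover gives~$J_i$.

Now choose $S_i\in J_i$ arbitrarily, and let $x$ and $F$ be given. For $i\in F$ put $S_i'=S_i$. For $i\notin F$ use (ii) to pick $S_i'\in J_i$ with $c_{S_i'}(x)=0$. By~(i), the tuples $(S_i)$ and $(S_i')$ produce the same words. Hence there is $x_F\in B_X$ with $c_{S_i}(x_F)=c_{S_i'}(x)$ for all~$i$. This label equals $c_{S_i}(x)$ for $i\in F$ and $0$ for $i\notin F$, as required. The functional $y_F^*$ is found in the same way.
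\end{proof}

\begin{proof}[Proof of Theorem \ref{t:structure}]
Let $\Sigma$ be the unit sphere of $M$ and suppose the conclusion fails. Then the sets
$$
\Bigl\{S\in\Sigma:\sum_{i=1}^k\bigl(\|S^{**}x_i^{**}\|+\|S^*y_i^*\|\bigr)<1\Bigr\}
$$
are non-empty and form a filter base. Since $x_i^{**}$ and $y_i^*$ may be rescaled, any ultrafilter containing these sets satisfies the hypothesis of Lemma~\ref{l:suppression}. For $N\geq2$ apply the lemma with $\eta=1/(16N)$, and put $S=S_1+\dots+S_N$ and $\lambda_N=\|S\|$. For $x\in B_X$, $y^*\in B_{Y^*}$ and $F,H\subseteq\{1,\dots,N\}$ we obtain
\begin{equation}\label{eq:diag}
\Bigl|\langle Sx_F,y_H^*\rangle-\sum_{i\in F\cap H}\langle S_ix,y^*\rangle\Bigr|\leq2N\eta=\frac18 .
\end{equation}

We first show that $\lambda_N\to\infty$. For each $i$, choose $x\in B_X$ and $y^*\in B_{Y^*}$ with $\langle S_ix,y^*\rangle\geq3/4$, and put $v_i=x_{\{i\}}$ and $v_i^*=y^*_{\{i\}}$. By~\eqref{eq:diag}, $\langle Sv_i,v_i^*\rangle\geq5/8$ and $|\langle Sv_j,v_i^*\rangle|\leq1/8$ for $j\neq i$. Hence the images of $v_1,\dots,v_N$ under $S/\lambda_N\in\Sigma$ are $1/(2\lambda_N)$-separated. By Lemma~\ref{l:uc}, no subsequence of $(\lambda_N)$ is bounded.

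For large $N$ define $d\geq2$ by $2^{d+2}\leq\lambda_N<2^{d+3}$. Choose $x\in B_X$ and $y^*\in B_{Y^*}$ with $\langle Sx,y^*\rangle\geq2^{d+1}$. The numbers $\langle S_ix,y^*\rangle$ are at most~$1$. Collecting the positive ones in groups with sum in $[1,2)$, we find pairwise disjoint sets $G_t$, indexed by $t\in\{0,1\}^d$, with
$$
\sum_{i\in G_t}\langle S_ix,y^*\rangle\geq1 .
$$
For $1\leq l\leq d$ let $F_l$ be the union of the $G_t$ with $t_l=1$. If $l\neq j$, then $H=F_l\setminus F_j$ is the union of $2^{d-2}$ of these sets, and \eqref{eq:diag} gives
$$
\|Sx_{F_l}-Sx_{F_j}\|\geq\langle Sx_{F_l}-Sx_{F_j},y_H^*\rangle\geq2^{d-2}-\frac14\geq\frac{\lambda_N}{64}.
$$
So the image of $B_X$ under $S/\lambda_N$ contains $d$ points which are $1/64$-separated. Since $d\to\infty$ with $N$, this contradicts Lemma~\ref{l:uc}.
\end{proof}

\begin{theorem}\label{t:SS}
Let $X_1,\dots,X_4$ be Banach spaces, and let $A\in\mathcal L(X_1,X_2)$ and $B\in\mathcal L(X_3,X_4)$ be non-zero operators forming a uniformly compact pair.
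\begin{enumerate}[\rm(i)]
\item If $A^{**}$ and $B^*$ are strictly singular, then so is $L_AR_B$.
\item If $X_1$ is reflexive or $B$ is weakly compact, then $L_AR_B$ is strictly singular if and only if $A$ and $B^*$ are.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose $L_AR_B$ is bounded below on a subspace~$Z$. Then the unit ball of $M=L_AR_B(Z)$ is uniformly compact. By Theorem~\ref{t:structure}, an operator of the form
$$
T\longmapsto\bigl(A^{**}(T^{**}B^{**}x_i^{**}),\ B^*(T^*A^*y_i^*)\bigr)_{i\leq k}
$$
is bounded below on~$Z$. Each of its components factors through $A^{**}$ or $B^*$. Under the assumptions of~(i) it is therefore strictly singular, and $Z$ is finite-dimensional. In~(ii) we have $T^{**}B^{**}x_i^{**}\in X_1$, so the components factor through $A$ or~$B^*$.
\end{proof}

\begin{remark}\label{r:cases}
By Lemma~\ref{l:uc}, $(A,B)$ is uniformly compact whenever $\widetilde A$ is completely continuous and $\widetilde B$ is weakly compact. An example is an absolutely $p$-summing $A$ together with an operator $B$ on a superreflexive space. On the other hand, for $p>2$ the formal identity $(\bigoplus\ell_2^n)_{\ell_2}\to(\bigoplus\ell_2^n)_{\ell_p}$ gives a strictly singular operator $A$ on $L_p$ through which the identities of $\ell_2^n$ factor uniformly. Then $(A,A)$ is not uniformly compact, although $L_AR_A$ is strictly singular. Such pairs are treated in Section~\ref{s:ri}.
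\end{remark}

\section{Finitely strictly singular multiplication}

\noindent
In this section we obtain a local and quantitative counterpart of Theorem~\ref{t:SS}. Chevet's inequality~\cite{Ch} bounds the expected norm of a Gaussian operator of product form by those of its rows and columns. The following inequality holds for every Gaussian operator, at the cost of an entropy term. We denote by $g$ a standard Gaussian vector in~$\ell_2^n$.

\begin{proposition}\label{p:gauss}
Let $u\colon\ell_2^n\to\mathcal L(X,Y)$ be linear. Suppose that, whenever $\|a\|_2\leq1$, the set $u(a)(B_X)$ can be covered by $m$ sets of diameter at most~$\e$. Then $G=u(g)$ satisfies
$$
\E\|G\|\leq\sqrt2\sup_{x\in B_X}\E\|Gx\|+2\sup_{y^*\in B_{Y^*}}\E\|G^*y^*\|+\e\sqrt{2n}+2\|u\|\sqrt{\log m}.
$$
\end{proposition}
\begin{proof}
Let $g'$ be an independent copy of $g$ and $G'=u(g')$. Then $H=(G+G')/\sqrt2$ and $H'=(G-G')/\sqrt2$ are independent copies of~$G$.

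Fix $\delta>0$. Choose $x\in B_X$ and $y^*\in B_{Y^*}$, depending only on $H$, with $\langle Hx,y^*\rangle\geq\|H\|-\delta$. Choose $x_1,\dots,x_m\in B_X$, depending only on $g$, such that the $Gx_j$ form an $(\e\|g\|_2+\delta)$-net in $G(B_X)$. As $u$ is continuous, all these choices can be made measurable and countably valued.

Since $G=(H+H')/\sqrt2$, and $H'$ is centred and independent of $(x,y^*)$,
$$
\sqrt2\,\E\langle Gx,y^*\rangle\geq\E\|G\|-\delta .
$$
On the other hand $G=G'+\sqrt2H'$, so
\begin{align*}
\langle Gx,y^*\rangle&\leq\e\|g\|_2+\delta+\max_j\langle Gx_j,y^*\rangle\\
&\leq\e\|g\|_2+\delta+\max_j\|G'x_j\|+\sqrt2\,\|(H')^*y^*\|.
\end{align*}
Here $y^*$ is independent of $H'$, whence $\E\|(H')^*y^*\|\leq\sup_{z^*\in B_{Y^*}}\E\|G^*z^*\|$. Also the $x_j$ are independent of $g'$, and each $\|G'x_j\|$ is a $\|u\|$-Lipschitz function of~$g'$. Gaussian concentration, applied conditionally on $g$, gives
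$$
\E\max_j\|G'x_j\|\leq\sup_{z\in B_X}\E\|Gz\|+\|u\|\sqrt{2\log m}.
$$
It remains to use $\E\|g\|_2\leq\sqrt n$ and to let $\delta\to0$.
\end{proof}

For an operator $V\colon X\to Y$ put
$$
\gamma_n(V)=\sup\bigl\{n^{-1/2}\,\E\|Vu(g)\|:u\colon\ell_2^n\to X,\ \|u\|\leq1\bigr\}.
$$
It is well known that $V$ is finitely strictly singular if and only if $\gamma_n(V)\to0$. Indeed, if $V$ is bounded below by a fixed constant on subspaces of arbitrarily large dimension, Dvoretzky's theorem gives $\inf_n\gamma_n(V)>0$. Conversely, suppose $\|u\|\leq1$ and $\E\|Vu(g)\|\geq\e\sqrt n$. Milman's form of Dvoretzky's theorem \cite[Chapter~4]{MS} yields a subspace of $\ell_2^n$, of dimension at least $\lfloor c\e^2n/\|V\|^2\rfloor$, on which $\|Vu(a)\|\geq\frac\e2\|a\|_2$. The operator $V$ is bounded below by $\e/2$ on its image under~$u$, which has the same dimension.

\begin{theorem}\label{t:FSS}
Let $(A,B)$ be a uniformly compact pair of non-zero operators between arbitrary Banach spaces, with covering numbers $m(\e)$. For all $n$ and $\e>0$,
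$$
\gamma_n(L_AR_B)\leq\sqrt2\,\|B\|\gamma_n(A)+2\|A\|\gamma_n(B^*)+\sqrt2\,\e+2\|A\|\|B\|\sqrt{\frac{\log m(\e)}n}.
$$
In particular, $L_AR_B$ is finitely strictly singular if and only if $A$ and $B^*$ are.
\end{theorem}
\begin{proof}
Given a contraction $v\colon\ell_2^n\to\mathcal L(X_4,X_1)$, apply Proposition~\ref{p:gauss} to $u(a)=Av(a)B$. For $\|x\|\leq1$ the map $a\mapsto v(a)Bx$ has norm at most $\|B\|$, so $\E\|Gx\|\leq\sqrt n\,\|B\|\gamma_n(A)$. Likewise $\E\|G^*y^*\|\leq\sqrt n\,\|A\|\gamma_n(B^*)$ for $\|y^*\|\leq1$.
\end{proof}

\begin{corollary}\label{c:milman}
Let $X$ be a Banach space such that $\widetilde X$ has Milman's property, and let $A,B\in\mathcal L(X)$ be non-zero. Then $L_AR_B$ is finitely strictly singular if and only if $A$ and $B^*$ are.
\end{corollary}
\begin{proof}
Let $A$ and $B^*$ be finitely strictly singular. Then so are their ultrapowers, and so is $(\widetilde B)^*$, by the local duality of ultraproducts \cite[Section~7]{He}. Hence $\widetilde AT\widetilde B$ is compact for every $T\in\mathcal L(\widetilde X)$. By Lemma~\ref{l:uc}, $(A,B)$ is uniformly compact.
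\end{proof}

The corollary applies, for instance, to the non-commutative $L_p$-space of any von Neumann algebra, $1<p<\infty$. These spaces are stable under ultrapowers~\cite{Ra}, and they satisfy the hypothesis of Lemma~\ref{l:milman} by the Kadec--Pe{\l}czy\'nski dichotomy of~\cite{RX}.

For lattices we can also prove the converse of Theorem~\ref{t:FSS}. It is a local analogue of \cite[Corollary~4.2]{MT}.

\begin{theorem}\label{t:lattice}
Let $X$ be a superreflexive Banach lattice and let $A,B\in\mathcal L(X)$ be non-zero. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $L_AR_B$ is finitely strictly singular.
\item $A$ and $B^*$ are finitely strictly singular, and $L_AR_B$ does not preserve the spaces $\ell_\infty^n$ uniformly.
\item $A$ and $B^*$ are finitely strictly singular, and $(A,B)$ is uniformly compact.
\end{enumerate}
\end{theorem}
\begin{proof}
Only (b)${}\Rightarrow{}$(c) remains to be shown. Suppose $(A,B)$ is not uniformly compact. We shall find $c,C>0$ and, for each $n$, operators $T_1,\dots,T_n\in\mathcal L(X)$ with
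\begin{equation}\label{eq:cube}
\max_\pm\Bigl\|\sum_{k\leq n}\pm T_k\Bigr\|\leq C,\qquad\min_{k\leq n}\|AT_kB\|\geq c .
\end{equation}
The ultrapower of $L_AR_B$ is then bounded away from zero on a weakly summable sequence. So it is an isomorphism on a copy of $c_0$, contrary to~(b).

Being order continuous, $X$ and $X^*$ may be regarded as lattices of measurable functions in integral duality \cite[1.a.9, 1.b.14]{LT2}. The lattice $\widetilde X$ is superreflexive and its dual is the ultrapower of~$X^*$. Call an operator on $\widetilde X$ \emph{internal} if it is an ultraproduct of operators on~$X$. Finite rank operators are internal. Let $\mathcal P$ be the Boolean algebra of ultraproducts of band projections.

By Lemma~\ref{l:uc}, $\widetilde AT\widetilde B$ is non-compact for some internal~$T$. Hence there are weakly null sequences $(x_j)\subseteq\widetilde X$ and $(x_j^*)\subseteq\widetilde X^*$ such that $z_j=T\widetilde Bx_j$ and $z_j^*=\widetilde A^*x_j^*$ satisfy $\langle z_j,z_j^*\rangle\geq1$. It suffices to find internal operators $S_1,\dots,S_n$ such that $\|\sum\pm S_k\|$ is bounded, and each $\sup_j|\langle S_kz_j,z_j^*\rangle|$ is bounded away from zero, independently of~$n$. Suitable coordinates of the operators $S_kT$ then satisfy~\eqref{eq:cube}.

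Put $e=\sum_j2^{-j}|z_j|$ and $e^*=\sum_j2^{-j}|z_j^*|$. For $P\in\mathcal P$ let $\lambda(P)=\langle Pe,e^*\rangle$ and $\mu_j(P)=\langle Pz_j,z_j^*\rangle$, so that $|\mu_j(P)|\leq4^j\lambda(P)$. There are two cases.

Suppose first that there are $\delta>0$, $P_k\in\mathcal P$ and indices $j_k$ with $\lambda(P_k)\to0$ and $|\mu_{j_k}(P_k)|\geq\delta$. After passing to a subsequence, $4^{j_k}\sum_{l>k}\lambda(P_l)\leq\delta/2$. The band projections $S_k=P_k\prod_{k<l\leq n}(I-P_l)$, $k\leq n$, are disjoint and $|\mu_{j_k}(S_k)|\geq\delta/2$, as required.

Otherwise, there is $\eta>0$ such that $\sup_j|\mu_j(P)|\leq1/2$ whenever $\lambda(P)<\eta$. Using representatives, define $P_j\in\mathcal P$ as multiplication by the indicator of $\{|z_j|>Ke\}\cup\{|z_j^*|>Ke^*\}$. If $K$ is large, then for all~$j$
$$
\lambda(P_j)\leq\bigl(\|z_j\|\|e^*\|+\|e\|\|z_j^*\|\bigr)/K<\eta .
$$
So $v_j=(I-P_j)z_j$ and $v_j^*=(I-P_j)^*z_j^*$ satisfy
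$$
|v_j|\leq Ke,\qquad|v_j^*|\leq Ke^*,\qquad\langle v_j,z_j^*\rangle=\langle z_j,v_j^*\rangle\geq1/2 .
$$
The ideal generated by $e$, with unit ball $[-e,e]$, is a space of continuous functions on a compact set. As $\widetilde X$ has finite cotype, its inclusion into $\widetilde X$ factors through some $L_s(\nu)$ with $2\leq s<\infty$ \cite[11.14, 2.15]{DJT}. The same applies to~$e^*$. Passing to a subsequence, we find $v$ and $v^*$ such that $(v_j-v)$ and $(v_j^*-v^*)$ have upper $\ell_2$-estimates. The rank one operators $S_j=(v_j^*-v^*)\otimes(v_j-v)$ then form a weakly summable sequence. Since $(z_j)$ and $(z_j^*)$ are weakly null, $\liminf_j\langle S_jz_j,z_j^*\rangle\geq1/4$. This finishes the proof.
\end{proof}

\section{Multiplication operators on Lorentz and Orlicz spaces}\label{s:ri}

\noindent
Throughout this section $X$ is a reflexive rearrangement invariant space on $[0,1]$, with $\|\chi_{[0,1]}\|=1$ and with Boyd indices in $(1,\infty)$. The Haar system is then an unconditional basis of $X$ and of $X^*$, and both spaces contain $L_s$ continuously for some $2\leq s<\infty$ \cite[2.b.3, 2.c.6]{LT2}. Their unit balls are uniformly integrable. We write $\mu$ for Lebesgue measure.

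\begin{definition}
Let $1<q<\infty$. We say that $X$ has property $(D_q)$ if every sequence $(F_n)$ of finite-dimensional spaces of simple functions, supported on pairwise disjoint sets, has a subsequence along which $\|\sum f_n\|$ is equivalent to $(\sum\|f_n\|^q)^{1/q}$, uniformly in $f_n\in F_n$.
\end{definition}

One may take $F_n$ to be spanned by the indicators of a finite partition of its support. Averaging over such partitions is contractive on~$X$. Therefore, if $X$ has $(D_q)$, then $X^*$ has $(D_{q'})$.

The Lorentz spaces $\Lambda(w,q)$ and $L_{p,q}$ have $(D_q)$, by essentially the argument of~\cite{FJT}. Up to equivalence, $\|f\|^q=\int_0^\infty W(\mu\{|f|>t\})\,d(t^q)$, where $W$ is continuous and $W(0)=0$. Let $\omega$ be the modulus of continuity of~$W$. If $f,h$ are disjoint and the support of $h$ has measure at most $\delta$, then
$$
\bigl|\,\|f+h\|^q-\|f\|^q-\|h\|^q\bigr|\leq2\omega(\delta)\|f\|_\infty^q .
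$$
We select the subsequence so that, at the $n$th step, the right hand side is at most $2^{-n}\|f\|^q$ for all $f$ in the span of the spaces already chosen.

An Orlicz space $L^\varphi$ has $(D_q)$ if $\varphi(at)/\varphi(t)\to a^q$ as $t\to\infty$ for every $a>0$; an example is $\varphi(t)\sim t^q\log^\alpha t$. By monotonicity the convergence is uniform in $a\in[0,1]$. So along a subsequence $|\int\varphi(a|f|)-a^q|\leq2^{-n-1}$ for all $a\in[0,1]$ and all unit vectors $f\in F_n$. Then $\|\sum f_n\|=1$ implies $\frac12\leq\sum\|f_n\|^q\leq\frac32$.

\begin{theorem}\label{t:ri}
Suppose $X$ has $(D_q)$ for some $1<q<\infty$, and let $A,B\in\mathcal L(X)$ be non-zero.
\begin{enumerate}[\rm(i)]
\item $L_AR_B$ is strictly singular if and only if $A$ and $B^*$ are.
\item $L_AR_B$ is strictly cosingular if and only if $A$ and $B^*$ are.
\end{enumerate}
\end{theorem}

The proof rests on three lemmas, in which $X$ is assumed to have $(D_q)$.

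\begin{lemma}\label{l:compactsets}
Let $K_n\subseteq X$ be relatively compact sets with $\sup_{f\in K_n}\|f\|_1\to0$. There are a subsequence and a constant $C$ such that, along this subsequence, all finite sums with $f_n\in K_n$ satisfy
$$
C^{-1}\Bigl(\sum\|f_n\|^q\Bigr)^{1/q}-C\leq\Bigl\|\sum f_n\Bigr\|\leq C\Bigl(\sum\|f_n\|^q\Bigr)^{1/q}+C .
$$
In particular, a bounded sequence in $X$ which is null in $L_1$ has a subsequence with an upper $\ell_q$-estimate.
\end{lemma}
\begin{proof}
Summable perturbations do not affect the conclusion. We may assume $\|f\|_1\leq\eta_n^2$ on $K_n$, where $0<\eta_n\leq2^{-n}$. Replace $K_n$ by a finite $2^{-n}$-net, discard from each member the part where $|f|\leq\eta_n$, and approximate. In this way $K_n$ becomes a finite set of simple functions with supports of measure at most~$\eta_n$. After passing to a subsequence, $\|f\chi_D\|\leq2^{-n}$ whenever $f\in K_n$ and $\mu(D)\leq\sum_{k>n}\eta_k$.

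Fix disjoint intervals $I_n$ of length $\eta_n$. For $f\in K_n$ fix a function $\hat f$ supported in $I_n$ with the same distribution. Given finitely many $f_n\in K_n$, remove from each the supports of the later ones. This makes them disjoint and changes $f_n$ by at most~$2^{-n}$. By rearrangement invariance, $\|\sum f_n\|$ and $\|\sum\hat f_n\|$ differ by at most~$2$. Now apply $(D_q)$ to $F_n=\operatorname{span}\{\hat f:f\in K_n\}$.

For the last assertion take $K_n=\{af_n:|a|\leq1\}$.
\end{proof}

\begin{lemma}\label{l:L1}
Let $q\geq2$ and suppose that $A$ or $A^*$ is strictly singular. Then:
\begin{enumerate}[\rm(i)]
\item $A(B_X)$ is relatively compact in~$L_1$.
\item $\|Af_n\|\to0$ whenever $(f_n)$ is bounded in $X$ and null in~$L_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (i) fails, $A^*$ is not compact on~$L_\infty$. Taking differences, we find a weakly null sequence $(h_n)$ in $L_s$ and $x_n\in B_X$ with $\langle Ax_n,h_n\rangle\geq\delta>0$. We may assume that $(h_n)$ has an upper $\ell_2$-estimate in $L_s$, hence in~$X^*$.

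Fix $K>0$. Every subsequence of $(x_n\chi_{\{|x_n|\leq K\}})$ has a further subsequence which, once its weak limit is subtracted, has an upper $\ell_2$-estimate in~$X$. As \eqref{eq:pair} is excluded and $(h_n)$ is weakly null, it follows that $\langle A(x_n\chi_{\{|x_n|\leq K\}}),h_n\rangle\to0$. Thus there are $t_n\to\infty$ such that $d_n=x_n\chi_{\{|x_n|>t_n\}}$ satisfies $\langle Ad_n,h_n\rangle\geq\delta/2$ for large~$n$. But $(d_n)$ is null in $L_1$. So a subsequence has an upper $\ell_q$-estimate, and hence an upper $\ell_2$-estimate. This gives \eqref{eq:pair} with exponent~$2$, a contradiction.

If (ii) fails, we may assume $\|Af_n\|\geq\delta>0$. Since $(f_n)$ is weakly null, $Af_n\to0$ in $L_1$ by~(i). So, for large $n$, there are $h_n\in B_{X^*}$ with $\langle Af_n,h_n\rangle\geq\delta/2$ whose supports have measure tending to zero. In particular $h_n\to0$ in~$L_1$. Lemma~\ref{l:compactsets}, applied in $X$ and in $X^*$, gives \eqref{eq:pair} with exponent $q$ along a subsequence. This is again a contradiction.
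\end{proof}

Let $(Q_m)$ be the partial sum projections of the Haar basis. By \emph{block projections} we mean operators $P_n=Q_{m_n}-Q_{m_{n-1}}$ with $m_0<m_1<\cdots$.

\begin{lemma}\label{l:wuc}
Suppose $A(B_X)$ and $B(B_X)$ are relatively compact in~$L_1$. If $(T_n)\subseteq\mathcal L(X)$ is bounded and $(P_n)$ are block projections, then $S_n=P_nAT_nBP_n$ has a weakly summable subsequence.
\end{lemma}
\begin{proof}
The sets $BP_n(B_X)$ satisfy the hypothesis of Lemma~\ref{l:compactsets}, because $(P_nx_n)$ is weakly null for every bounded $(x_n)$. So do the sets $S_n(B_X)$, because $P_n\to0$ uniformly on compact subsets of~$L_1$. Along a subsequence we get, for $x\in B_X$,
$$
\Bigl\|\sum\pm S_nx\Bigr\|\lesssim1+\Bigl(\sum\|S_nx\|^q\Bigr)^{1/q}\lesssim1+\Bigl(\sum\|BP_nx\|^q\Bigr)^{1/q}\lesssim1+\Bigl\|B\sum P_nx\Bigr\|.
$$
The last expression is bounded, by unconditionality.
\end{proof}

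\begin{proof}[Proof of Theorem \ref{t:ri}]
We prove sufficiency. The isometry $T\mapsto T^*$ transforms $L_AR_B$ into $L_{B^*}R_{A^*}$, so we may assume $q\geq2$. In both parts Lemma~\ref{l:L1} applies to $B$ and to $AT$, for any $T\in\mathcal L(X)$. If $(x_n)$ is weakly null, then $Bx_n\to0$ in $L_1$, and so $\|ATBx_n\|\to0$. Thus $\Phi=L_AR_B$ takes its values in $\mathcal K(X)$, and it is weakly compact by \cite[Corollary~2.4]{ST}.

(i) Suppose $\Phi$ is bounded below on a closed infinite-dimensional subspace~$Z$. Then $Z$ is reflexive. For each $m$, the map
$$
T\longmapsto ATB-(I-Q_m)ATB(I-Q_m)=Q_mATB+(I-Q_m)ATBQ_m
$$
is a finite sum of operators factoring through $B^*$ or $A$, so it is strictly singular. Moreover $Q_kSQ_k\to S$ for every compact~$S$. Inductively, we find unit vectors $T_n\in Z$ and block projections $P_n$ with
$$
\|AT_nB-P_nAT_nBP_n\|\leq2^{-n}.
$$
By Lemma~\ref{l:wuc}, a subsequence of $(\Phi T_n)$, and therefore of $(T_n)$, is weakly summable. Hence $Z$ contains $c_0$, which is impossible.

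(ii) Now $A^*$ and $B$ are strictly singular. Regard $\Phi$ as an operator into $\mathcal K(X)$, and identify $\mathcal K(X)^*$ with the nuclear operators on $X$ by trace duality. Then $\Phi^*u=BuA$, and $\|\Phi^*u\|$ is the nuclear norm of this operator. If $L_AR_B$ is not strictly cosingular, $\Phi^*$ is bounded below on a closed infinite-dimensional subspace $W\subseteq\mathcal K(X)^*$. Again $W$ is reflexive. The map
$$
u\longmapsto BuA-B(I-Q_m)u(I-Q_m)A=BQ_muA+BuQ_mA-BQ_muQ_mA
$$
is strictly singular. Indeed, its first two terms are finite sums of operators factoring through $A^*$ and $B$, respectively, and the third has finite rank. As before, there are unit vectors $u_n\in W$ and block projections $P_n$ with $Bu_nA-BP_nu_nP_nA\to0$ in nuclear norm. Hence there are contractions $T_n$ such that $S_n=P_nAT_nBP_n$ satisfies
$$
\liminf_n\tr(S_nu_n)=\liminf_n\tr(T_nBP_nu_nP_nA)>0 .
$$
Pass to a subsequence along which $(S_n)$ is weakly summable. Then $u\mapsto(\tr(S_nu))_n$ is a non-compact operator from the reflexive space $W$ into $\ell_1$, contrary to Schur's theorem.
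\end{proof}

\begin{remark}
For $X=L_p$, part (i) is \cite[Theorem~2.9]{LST}. On $L_p$ the strictly singular and strictly cosingular operators coincide~\cite{W}. By part~(ii), the two notions also coincide for multiplication operators on $\mathcal L(L_p)$, $1<p<\infty$.
\end{remark}

\section{Milman's property is not sufficient}

\noindent
We finally show that pointwise compactness of the products $ATB$ cannot replace uniform compactness in Theorem~\ref{t:SS}, and that Milman's property cannot replace the hypotheses on $X$ in Theorem~\ref{t:ri}.

\begin{theorem}\label{t:example}
There is a superreflexive Banach space $X$ with an unconditional basis such that:
\begin{enumerate}[\rm(i)]
\item The product of two operators on $X$ is compact whenever each of them is strictly singular or strictly cosingular.
\item There are $A,B\in\mathcal L(X)$, with $A,B,A^*,B^*$ strictly singular, such that $L_AR_B$ is weakly compact and is an isomorphism on a copy of~$\ell_2$.
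\end{enumerate}
\end{theorem}

For $n\geq1$ let $H_n$ be a Euclidean space with orthonormal basis $(e_{n,j})_{j=0}^n$. Let $Z_s=(\bigoplus_nH_n)_{\ell_s}$, with norm~$|\cdot|_s$. It is isomorphic to $\ell_s$ for $1<s<\infty$. Block sequences refer to the decomposition $(H_n)$. Put $\Lambda e_{n,j}=2^je_{n,j}$, and for finitely supported $f$ define
$$
\|f\|_0=|\Lambda^{-2}f|_{4/3},\qquad\|f\|_m=\inf_h\bigl(|f-h|_4+2^{-m}|\Lambda^{1/2}h|_8\bigr)\quad(m\geq1).
$$
Let $E$ be the completion under the norm
$$
\|f\|_E=\Bigl(\sum_{m\geq0}\|f\|_m^4\Bigr)^{1/4}.
$$
The terms with $m\geq1$ follow the interpolation scheme of~\cite{DFJP}. The weights are chosen so that the direction $e_{n,j}$ is efficient only when used with a coefficient of size about~$2^{-j}$. A linear subspace cannot respect this restriction, whereas an operator may be tested in a different direction for each size.

The vectors $e_{n,j}$ form an unconditional basis of~$E$. Up to a factor $\sqrt2$, each $\|\cdot\|_m$ with $m\geq1$ is a quotient norm of $Z_4\oplus_2Z_8$. So $E$ embeds into an $\ell_4$-sum of uniformly convex spaces with a common modulus, and it is superreflexive.

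Let $f$ be finitely supported with $\|f\|_E\leq1$. Since $\|f\|_m$ is non-increasing for $m\geq1$, we have $\|f\|_m\leq m^{-1/4}$. Thus there is $h$, which we may take with $|h|\leq|f|$ coordinatewise, such that
\begin{equation}\label{eq:split}
|f-h|_4\leq m^{-1/4},\qquad|\Lambda^{1/2}h|_8\leq2^m .
\end{equation}
H\"older's inequality gives $|h|_4\leq|\Lambda^{-2}h|_{4/3}^{1/5}\,|\Lambda^{1/2}h|_8^{4/5}$, and therefore
\begin{equation}\label{eq:interp}
|f|_4\leq m^{-1/4}+2^m\|f\|_0^{1/5}\qquad(f\in B_E,\ m\geq1).
\end{equation}
In particular, the formal inclusion $J\colon E\to Z_4$ has norm at most~$3$.

\begin{lemma}\label{l:KP}
Every semi-normalised weakly null sequence in $E$ has a subsequence spanning a complemented copy of $\ell_{4/3}$ or~$\ell_4$.
\end{lemma}
\begin{proof}
It suffices to consider a normalised block sequence $(f^k)$. We shall find $s\in\{4/3,4\}$, a subsequence with an upper $\ell_s$-estimate, and an operator $R\colon E\to\ell_s$ with $\inf_k\|Rf^k\|>0$. A subsequence of $(Rf^k)$ is then equivalent to the unit vector basis and has complemented span, and the same follows for $(f^k)$.

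For $m\geq1$ we have $\|\sum a_kf^k\|_m\leq2(\sum|a_k|^4\|f^k\|_m^4)^{1/4}$. Consequently,
\begin{equation}\label{eq:upper}
\Bigl\|\sum a_kf^k\Bigr\|_E\leq\Bigl(\sum|a_k|^{4/3}\|f^k\|_0^{4/3}\Bigr)^{3/4}+2\Bigl(\sum|a_k|^4\Bigr)^{1/4}.
\end{equation}
If $\inf_k\|f^k\|_0>0$, take $s=4/3$ and $R=\Lambda^{-2}\colon E\to Z_{4/3}\cong\ell_{4/3}$.

Otherwise we may assume $\|f^k\|_0\leq2^{-k}$, and \eqref{eq:upper} gives an upper $\ell_4$-estimate. By~\eqref{eq:interp}, $\|f^k\|_m\leq|f^k|_4\to0$ for every $m\geq1$. Along a subsequence there are therefore disjoint finite sets $I_k\subseteq\mathbb N$ with $\sum_{m\in I_k}\|f^k\|_m^4\geq1/2$. Choose functionals $\phi_k$ with $|\phi_k(f)|^4\leq\sum_{m\in I_k}\|f\|_m^4$ for all $f$ and $\phi_k(f^k)\geq1/2$. Then $Rf=(\phi_k(f))_k$ is as required for $s=4$.
\end{proof}

\begin{lemma}\label{l:J}
Both $J\colon E\to Z_4$ and $J^*\colon Z_{4/3}\to E^*$ are strictly singular.
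\end{lemma}
\begin{proof}
If $J$ is bounded below on a subspace, then by~\eqref{eq:interp} so is $\Lambda^{-2}\colon E\to Z_{4/3}$. Such a subspace embeds into both $\ell_4$ and $\ell_{4/3}$, so it is finite-dimensional.

We turn to~$J^*$. The definition of $\|\cdot\|_0$ and \eqref{eq:split} give, for finitely supported~$\xi$ and $m\geq1$,
\begin{equation}\label{eq:dual}
\|J^*\xi\|\leq|\Lambda^2\xi|_4,\qquad\|J^*\xi\|\leq m^{-1/4}|\xi|_{4/3}+2^m|\Lambda^{-1/2}\xi|_{8/7}.
\end{equation}
Let $|\xi|_{4/3}=1$, let $\xi_n\in H_n$ be the components of $\xi$, and put $\kappa_\xi(n,j)=2^j\|\xi_n\|^{1/3}$. Given an integer $K\geq2$, write $\xi=\xi^-+\xi^0+\xi^+$ by restricting $\xi$ to the coordinates where $\kappa_\xi<1/K$, where $1/K\leq\kappa_\xi\leq K$, and where $\kappa_\xi>K$. Then
$$
\|\Lambda^2\xi_n^-\|\leq K^{-2}\|\xi_n\|^{1/3},\qquad\|\Lambda^{-1/2}\xi_n^+\|\leq K^{-1/2}\|\xi_n\|^{7/6}.
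$$
So $|\Lambda^2\xi^-|_4\leq K^{-2}$ and $|\Lambda^{-1/2}\xi^+|_{8/7}\leq K^{-1/2}$. Given $\e>0$, choose first $m$ and then $K$ so large that \eqref{eq:dual} yields
\begin{equation}\label{eq:middle}
\|J^*\xi\|\leq\e+3|\xi^0|_{4/3}\qquad(|\xi|_{4/3}=1).
\end{equation}

Let $(\zeta^k)$ be a normalised block sequence in $Z_{4/3}$, and fix an integer $L\geq\e^{-2}$. For $1\leq l\leq L$, let $\zeta^{k,l}$ be the restriction of $\zeta^k$ to the coordinates where $K^{3l-1}\leq\kappa_{\zeta^k}\leq K^{3l+1}$. For fixed $k$ these vectors are disjoint, so $\sum_l|\zeta^{k,l}|_{4/3}^2\leq1$ by the $2$-concavity of~$Z_{4/3}$. After passing to a subsequence, there is a single $l$ with $|\zeta^{k,l}|_{4/3}\leq\e$ for all~$k$.

Put $N=K^{12l}$ and $\xi=N^{-3/4}\sum_{k\leq N}\zeta^k$, a unit vector. On the support of $\zeta^k$ we have $\kappa_\xi=K^{-3l}\kappa_{\zeta^k}$. Hence $\xi^0=N^{-3/4}\sum_{k\leq N}\zeta^{k,l}$, and $\|J^*\xi\|\leq4\e$ by~\eqref{eq:middle}. So $J^*$ is not bounded below on any block subspace, and it is strictly singular.
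\end{proof}

\begin{proof}[Proof of Theorem \ref{t:example}]
Let $X=E\oplus E^*\oplus Z_4\oplus Z_{4/3}$. Part (i) follows from Lemmas~\ref{l:KP} and~\ref{l:milman}, since $4/3$ and $4$ are conjugate exponents.

Let $B$ act as $J$ from $E$ to $Z_4$, and let $A$ act as $J^*$ from $Z_{4/3}$ to $E^*$, both being zero on the other summands. By Lemma~\ref{l:J}, these operators and their adjoints are strictly singular. By~(i) every $ATB$ is compact, so $L_AR_B$ is weakly compact \cite[Corollary~2.4]{ST}.

For $a\in\ell_2$ let $T_a\colon Z_4\to Z_{4/3}$ be multiplication by $a_n$ on each~$H_n$, regarded as an operator on~$X$. H\"older's inequality shows $\|T_a\|=\|a\|_2$. It remains to bound $\|J^*T_aJ\|$ from below.

Let $a$ be finitely supported with $\|a\|_2=1$, and let $I=\{n:|a_n|\geq4^{-n}\}$. Then $\sum_{n\in I}a_n^2\geq14/15$. For $n\in I$ choose $0\leq j_n\leq n$ with $4^{-j_n}\leq|a_n|\leq4\cdot4^{-j_n}$, and put
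$$
f=\sum_{n\in I}2^{-j_n}e_{n,j_n},\qquad f'=\sum_{n\in I}\operatorname{sign}(a_n)\,2^{-j_n}e_{n,j_n}.
$$
We have
$$
|\Lambda^{-2}f|_{4/3}^{4/3}=|\Lambda^{1/2}f|_8^8=\sum_{n\in I}16^{-j_n}\leq1 .
$$
Thus $\|f\|_m\leq2^{-m}$ for all $m\geq0$, and $\|f\|_E^4=\|f'\|_E^4\leq16/15$. On the other hand,
$$
\langle J^*T_aJf,f'\rangle=\sum_{n\in I}|a_n|4^{-j_n}\geq\frac14\sum_{n\in I}a_n^2\geq\frac7{30}.
$$
Therefore $\|AT_aB\|\geq\frac15\|a\|_2$ for all $a\in\ell_2$, and $L_AR_B$ is an isomorphism on the subspace $\{T_a:a\in\ell_2\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
F. Albiac, N. J. Kalton, Topics in Banach space theory. Graduate Texts in Mathematics, 233. Springer, New York, 2006.

\bibitem{BS}
A. Brunel, L. Sucheston, On $B$-convex Banach spaces. Math. Systems Theory 7 (1974), 294--299.

\bibitem{CHZ}
G. Cai, J. Huang, Y. Zhou, $L_r$-factorization of finitely strictly singular operators on $L_p$. Preprint (2026), arXiv:2611.30442.

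\bibitem{Ch}
S. Chevet, S\'eries de variables al\'eatoires gaussiennes \`a valeurs dans $E\hat\otimes_\varepsilon F$. S\'eminaire sur la G\'eom\'etrie des Espaces de Banach 1977--1978, Exp. 19, \'Ecole Polytechnique, Palaiseau, 1978.

\bibitem{DFJP}
W. J. Davis, T. Figiel, W. B. Johnson, A. Pe{\l}czy\'nski, Factoring weakly compact operators. J. Functional Analysis 17 (1974), 311--327.

\bibitem{DJT}
J. Diestel, H. Jarchow, A. Tonge, Absolutely summing operators. Cambridge University Press, Cambridge, 1995.

\bibitem{FJT}
T. Figiel, W. B. Johnson, L. Tzafriri, On Banach lattices and spaces having local unconditional structure, with applications to Lorentz function spaces. J. Approximation Theory 13 (1975), 395--412.

\bibitem{Fl}
H. Flanders, On spaces of linear transformations with bounded rank. J. London Math. Soc. 37 (1962), 10--16.

\bibitem{FHST}
J. Flores, F. L. Hern\'andez, E. M. Semenov, P. Tradacete, Strictly singular and power-compact operators on Banach lattices. Israel J. Math. 188 (2012), 323--352.

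\bibitem{He}
S. Heinrich, Ultraproducts in Banach space theory. J. Reine Angew. Math. 313 (1980), 72--104.

\bibitem{Holub}
J. R. Holub, On subspaces of separable norm ideals. Bull. Amer. Math. Soc. 79 (1973), 446--448.

\bibitem{JS}
W. B. Johnson, G. Schechtman, Multiplication operators on $L(L_p)$ and $\ell_p$-strictly singular operators. J. Eur. Math. Soc. 10 (2008), 1105--1119.

\bibitem{KP}
M. I. Kadec, A. Pe{\l}czy\'nski, Bases, lacunary sequences and complemented subspaces in the spaces $L_p$. Studia Math. 21 (1961/62), 161--176.

\bibitem{LT2}
J. Lindenstrauss, L. Tzafriri, Classical Banach spaces II. Function spaces. Springer, Berlin, 1979.

\bibitem{LST}
M. Lindstr\"om, E. Saksman, H.-O. Tylli, Strictly singular and cosingular multiplications. Canad. J. Math. 57 (2005), 1249--1278.

\bibitem{LS}
M. Lindstr\"om, G. Schl\"uchtermann, Composition of operator ideals. Math. Scand. 84 (1999), 284--296.

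\bibitem{MT}
M. Mathieu, P. Tradacete, Strictly singular multiplication operators on $\mathcal L(X)$. arXiv:1810.09194.

\bibitem{M}
V. D. Milman, Operators of class $C_0$ and $C_0^*$. Teor. Funkci\u{\i} Funkcional. Anal. i Prilo\v{z}en. 10 (1970), 15--26.

\bibitem{MS}
V. D. Milman, G. Schechtman, Asymptotic theory of finite dimensional normed spaces. Lecture Notes in Mathematics, 1200. Springer, Berlin, 1986.

\bibitem{Pel}
A. Pe{\l}czy\'nski, On strictly singular and strictly cosingular operators. I. Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 13 (1965), 31--36.

\bibitem{Ra}
Y. Raynaud, On ultrapowers of non commutative $L_p$ spaces. J. Operator Theory 48 (2002), 41--68.

\bibitem{RX}
Y. Raynaud, Q. Xu, On subspaces of non-commutative $L_p$-spaces. J. Funct. Anal. 203 (2003), 149--196.

\bibitem{ST}
E. Saksman, H.-O. Tylli, Weak compactness of multiplication operators on spaces of bounded linear operators. Math. Scand. 70 (1992), 91--111.

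\bibitem{ST:survey}
E. Saksman, H.-O. Tylli, Multiplications and elementary operators in the Banach space setting. Methods in Banach space theory, 253--292, London Math. Soc. Lecture Note Ser., 337, Cambridge University Press, Cambridge, 2006.

\bibitem{V}
K. Vala, On compact sets of compact operators. Ann. Acad. Sci. Fenn. Ser. A I Math. 351 (1964).

\bibitem{W}
L. Weis, On perturbations of Fredholm operators in $L_p(\mu)$-spaces. Proc. Amer. Math. Soc. 67 (1977), 287--292.

\end{thebibliography}
\end{document}
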